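\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{xcolor}
\usepackage{array}
\usepackage{diagbox}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,anchorcolor=blue,citecolor=blue}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{prob}{Problem}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ex}{{\rm ex}}

\begin{document}

\title{Uniform lower bounds on the codegree Tur\'an density of projective geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $F$, the codegree Tur\'an density $\gamma(F)$ is the largest $\gamma$ for which there are $n$-vertex $F$-free $k$-uniform hypergraphs of minimum codegree $(\gamma-o(1))n$. Let $\PG_m(q)$, $m\ge 2$, be the hypergraph of points and lines of the $m$-dimensional projective space over $\F_q$. Fang and Chen answered a question of Keevash and Zhao by showing that $\gamma(\PG_m(q))\ge \frac1p$, where $p$ is the least prime factor of $q+1$. This bound can be arbitrarily close to zero. In this paper, we remove the dependence on $q$ and prove that $\gamma(\PG_m(q))\ge\frac16$ for all $m\ge2$ and all prime powers $q$. Moreover, the constant improves to $\frac13$ for $m=3$ and to $\frac37$ for $m\ge4$.
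\end{abstract}

\section{Introduction}\label{sec1}

A hypergraph all of whose edges have size $k$ is called a $k$-graph. Given a $k$-graph $F$, the classical Tur\'an problem asks for $\ex(n,F)$, the largest number of edges in an $F$-free $k$-graph of order $n$, and for the \emph{Tur\'an density}
\[
\pi(F):=\lim_{n\to\infty}\frac{\ex(n,F)}{\binom nk}.
\]

Mubayi and Zhao~\cite{mubayi} studied the version of this problem in which the edges must be well distributed. The \emph{minimum codegree} $\delta_{\co}(H)$ of a $k$-graph $H$ is the largest $d$ such that each set of $k-1$ vertices is contained in at least $d$ edges. Write $\ex_{\co}(n,F)$ for the largest minimum codegree of an $F$-free $k$-graph of order $n$. They proved that the limit
\[
\gamma(F):=\lim_{n\to\infty}\frac{\ex_{\co}(n,F)}{n}
\]
exists. It is called the \emph{codegree Tur\'an density} of $F$.

Projective geometries were among the first hypergraphs for which this parameter was investigated. For a prime power $q$, let $\PG_m(q)$ be the $(q+1)$-graph whose vertices and edges are the points and lines of the projective space of dimension $m$ over $\F_q$. Throughout the paper, $m\ge2$. Mubayi~\cite{mubayi1} proved that the Fano plane $\PG_2(2)$ has codegree Tur\'an density $\frac12$, and its exact threshold for large $n$ was found by Keevash~\cite{keevash1}; see also DeBiasio and Jiang~\cite{debia}. For general $m$ and $q$, the following is known.

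\begin{theo}[Keevash and Zhao \cite{keevash}; Zhang and Ge \cite{zhang}]\label{thm0}
For every prime power $q$, we have $\gamma(\PG_m(q))\le 1-\frac1m$. If $q$ is odd or $q\equiv2\pmod 3$, then $\gamma(\PG_2(q))=\frac12$ and $\gamma(\PG_3(q))=\frac23$.
\end{theo}

The prime powers missing from the second statement are the powers of $4$. Keevash and Zhao~\cite{keevash} showed that $\gamma(\PG_2(4))\ge\frac13$ and $\gamma(\PG_3(4))\ge\frac12$, and asked whether $\gamma(\PG_m(q))$ is always positive. This was recently confirmed by Fang and Chen~\cite{fang}, who also proved that $\gamma(\PG_4(q))=\frac34$ for odd $q$.

\begin{theo}[Fang and Chen \cite{fang}]\label{thmFC}
If $p$ is the least prime factor of $q+1$, then $\gamma(\PG_m(q))\ge\frac1p$.
\end{theo}

Theorem~\ref{thmFC} gives $\frac15$ for $q=2^{4k+2}$, and at most $\frac1{17}$ for $q=2^{4k}$. It is not uniform in $q$. Indeed, if $q=2^{2^j}$, then $2$ has order $2^{j+1}$ modulo $p$, so $p>2^{j+1}$. For $q=2^{16}$ the bound is $\frac1{65537}$. This leaves the following question.

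\begin{prob}\label{prob1}
Is there an absolute constant $c>0$ such that $\gamma(\PG_m(q))\ge c$ for all $m$ and $q$?
\end{prob}

Our main result shows that there is.

\begin{theo}\label{th1}
Let $q$ be a prime power and $m\ge2$. Then
\[
\gamma(\PG_m(q))\ge\frac16.
\]
\end{theo}

\begin{remark}
Together with Theorem~\ref{thm0}, this gives $\frac16\le\gamma(\PG_2(q))\le\frac12$. Thus the codegree Tur\'an density of $\PG_2(q)$ is determined within a factor of $3$ for every $q$.
\end{remark}

In higher dimensions we obtain larger constants.

\begin{theo}\label{th2}
Let $q$ be a prime power. Then
\[
\gamma(\PG_3(q))\ge\frac13.
\]
If $q=2^{4k+2}$ for an integer $k\ge0$, then $\gamma(\PG_3(q))\ge\frac25$.
\end{theo}

\begin{theo}\label{th3}
Let $q$ be a prime power and $m\ge4$. Then
\[
\gamma(\PG_m(q))\ge\frac37.
\]
\end{theo}

As in \cite{keevash,fang}, we partition the vertex set and define the edges by congruences. The construction behind Theorem~\ref{thmFC} needs a modulus dividing $q+1$. We work modulo $3$, which does not divide $q+1$ when $q$ is a power of $4$. A single linear congruence is then of no use, because it makes one of the parts complete. We therefore let the congruences imposed on an edge depend on which parts it meets. Quadratic counting identities confine any copy of the geometry to a few of the parts, and the congruences that hold there are inconsistent. A quadratic count of the same kind, taken modulo $4$, is used in \cite{fang} for $\PG_4(q)$.

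\section{Proofs of the main results}

We regard lines, planes and solids (subspaces of projective dimension $1$, $2$ and $3$) as sets of points, and denote them by $L$, $\Pi$ and $\varOmega$, respectively. We need some standard facts about them.

\begin{lem}[\cite{hirs}]\label{lem}
In $\PG_m(q)$, the following hold.

(i) Two distinct points lie on a unique line. A line and a point outside it lie in a unique plane.

(ii) A plane contains $q^2+q+1$ lines, and each of its points is on $q+1$ of them.

(iii) A solid contains $(q^2+1)(q^2+q+1)$ lines. Inside a solid, each point lies on $q^2+q+1$ lines and in $q^2+q+1$ planes, and each line lies in $q+1$ planes.

(iv) The lines, planes and solids through a point of $\PG_4(q)$ form the points, lines and planes of a $\PG_3(q)$.
\end{lem}

For a function $f$ with values in a field and a finite subset $X$ of its domain, write
\[
f(X)=\sum_{x\in X}f(x).
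\]
Products of functions are taken pointwise, so $(fg)(X)=\sum_{x\in X}f(x)g(x)$. All computations with $\F_3$-valued functions take place in $\F_3$.

\begin{lem}\label{plane}
Let $q\equiv1\pmod3$, let $\Pi$ be a plane of order $q$, and let $f,g:\Pi\to\F_3$. With $L$ ranging over the lines of $\Pi$, we have
\begin{equation}\label{eq1}
\sum_L 1=0,\qquad \sum_L f(L)=-f(\Pi),
\end{equation}
\begin{equation}\label{eq2}
\sum_L f(L)g(L)=f(\Pi)g(\Pi)+(fg)(\Pi),
\end{equation}
\begin{equation}\label{eq3}
\sum_{L\ni x}f(L)=f(\Pi)+f(x)\quad\text{for every }x\in\Pi.
\end{equation}
Moreover, the following hold.

(i) If there is $c\in\F_3$ with $f(L)=c$ for every $L$, then $f(x)=-c$ for every $x\in\Pi$.

(ii) If $f(L)\ne0$ for every $L$, then $(f^2)(\Pi)=-f(\Pi)^2\in\{0,-1\}$.

(iii) If $fg=0$ and every $L$ satisfies $f(L)=1$ or $g(L)=1$, then $f(\Pi)=g(\Pi)\in\{0,1\}$.
\end{lem}

\begin{proof}
In $\F_3$ we have $q^2+q+1=0$ and $q+1=-1$, which gives (\ref{eq1}). An ordered pair of points $(x,y)$ lies on one line if $x\ne y$, and on $q+1$ lines if $x=y$. Hence the left-hand sides of (\ref{eq2}) and (\ref{eq3}) equal $f(\Pi)g(\Pi)+q\,(fg)(\Pi)$ and $f(\Pi)+qf(x)$, as required.

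(i) By (\ref{eq3}), $f$ is constant, say equal to $t$. Then $c=(q+1)t=-t$.

(ii) Every line has $f(L)^2=1$. Summing over $L$ gives $f(\Pi)^2+(f^2)(\Pi)=0$.

(iii) By (\ref{eq1}) and (\ref{eq2}),
\[
0=\sum_L(f(L)-1)(g(L)-1)=f(\Pi)g(\Pi)+f(\Pi)+g(\Pi).
\]
Thus $(f(\Pi)+1)(g(\Pi)+1)=1$. In $\F_3$, this forces the two factors to be equal and nonzero.
\end{proof}

The next lemma is a special case of the rank formula of Frumkin and Yakir~\cite{frumkin} for inclusion matrices of subspaces. We include a direct proof.

\begin{lem}\label{kernel}
Let $q\equiv1\pmod3$.

(i) Let $m\ge3$, and let $f$ be an $\F_3$-valued function on the points of $\PG_m(q)$. If $f(\Pi)=0$ for every plane $\Pi$, then $f$ is constant.

(ii) Let $\varphi$ be an $\F_3$-valued function on the lines of $\PG_4(q)$. If $\sum_{L\subseteq\Pi}\varphi(L)=0$ for every plane $\Pi$, then $\varphi$ is constant.
\end{lem}

\begin{proof}
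(i) For a point $x$ of a solid $\varOmega$, Lemma~\ref{lem}(iii) gives
\[
0=\sum_{\Pi:\,x\in\Pi\subseteq\varOmega}f(\Pi)=(q+1)f(\varOmega)+q^2f(x)=f(x)-f(\varOmega).
\]
So $f$ is constant on each solid. Any two points lie in a common solid, so $f$ is constant.

(ii) Fix a solid $\varOmega$ and a point $x\in\varOmega$. Summing the hypothesis over all planes of $\varOmega$ counts each line of $\varOmega$ exactly $q+1$ times. Hence $\sum_{L\subseteq\varOmega}\varphi(L)=0$. Summing it over the planes of $\varOmega$ through $x$ counts a line $q+1$ times if it contains $x$, and once otherwise. Hence
\[
0=\sum_{L\subseteq\varOmega}\varphi(L)+q\sum_{L:\,x\in L\subseteq\varOmega}\varphi(L)=\sum_{L:\,x\in L\subseteq\varOmega}\varphi(L).
\]
This holds for every solid $\varOmega$ through $x$. In other words, $\varphi$ sums to zero on every plane of the $\PG_3(q)$ described in Lemma~\ref{lem}(iv). By (i), $\varphi$ is constant on the lines through $x$. Thus any two intersecting lines have the same value. Since any two lines are met by a common line, $\varphi$ is constant.
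\end{proof}

Our last lemma is the main ingredient of Theorem~\ref{th3}. It concerns functions whose line sums take only two values in $\F_3$. Over the reals, such functions correspond to Cameron--Liebler line classes; see~\cite{filmus}, and see~\cite{gm} for congruences satisfied by those classes.

\begin{lem}\label{sign}
Let $q\equiv1\pmod3$, and let $f$ be an $\F_3$-valued function on the points of $\PG_4(q)$ such that $f(L)\ne0$ for every line $L$. Then $f$ does not take both of the values $1$ and $-1$.
\end{lem}

\begin{proof}
Put $h=f^2$, so that $fh=f$. For every plane $\Pi$, (\ref{eq2}) and Lemma~\ref{plane}(ii) give
\[
\sum_{L\subseteq\Pi}f(L)h(L)=f(\Pi)h(\Pi)+f(\Pi)=-f(\Pi)^3+f(\Pi)=0.
\]
By Lemma~\ref{kernel}(ii), there is $c\in\F_3$ with $f(L)h(L)=c$ for all $L$. Multiplying by $f(L)$ and using $f(L)^2=1$, we get $(h-cf)(L)=0$ for all $L$. Lemma~\ref{plane}(i), applied in each plane, now shows that $f(x)^2=cf(x)$ at every point $x$. So every nonzero value of $f$ equals $c$.
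\end{proof}

Two observations apply to all the proofs below. First, $\gamma(\PG_m(q))$ is nondecreasing in $m$, because $\PG_{m+1}(q)$ contains $\PG_m(q)$. If $q\not\equiv1\pmod3$, then $q$ is a power of $3$ or $q\equiv2\pmod3$, and so $\gamma(\PG_m(q))\ge\frac12$ by Theorem~\ref{thm0}. \emph{We may therefore assume from now on that $q\equiv1\pmod3$.}

Second, let $H_n$ be a $(q+1)$-graph on $n$ vertices, and let $S$ be a $q$-set of vertices. We say that a set $X$ \emph{completes} $S$ if $S\cup\{v\}$ is an edge for every $v\in X\setminus S$. Suppose that $V(H_n)$ is split into $d$ parts of almost equal size, that is, of size $\lfloor n/d\rfloor$ or $\lceil n/d\rceil$. If every $q$-set is completed by at least $r$ parts, then
\begin{equation}\label{eq4}
\delta_{\co}(H_n)\ge r\left\lfloor\frac nd\right\rfloor-q.
\end{equation}

\vskip 2mm
\noindent\textbf{Proof of Theorem \ref{th1}}.
It is enough to treat $m=2$. Split $n$ vertices into six parts $V_{i,j}$ of almost equal size, where $i\in\{0,1,2\}$ and $j\in\{0,1\}$. Define $\F_3$-valued functions $f$ and $g$ by $f(v)=i$ and $g(v)=j$ for $v\in V_{i,j}$, and put
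\[
K=V_{0,0}\cup V_{0,1}\cup V_{1,0}.
\]
The edges of $H_n$ are the $(q+1)$-sets $e$ satisfying at least one of the following conditions:
\begin{itemize}
\item[(A1)] $e\subseteq K$ and $(f(e),g(e))\in\{(0,1),(1,2)\}$;
\item[(A2)] $e\not\subseteq K$ and $(f(e),g(e))\in\{(0,0),(0,1)\}$;
\item[(A3)] $e\cap V_{1,1}\ne\emptyset$ and $f(e)=0$.
\end{itemize}

We first bound the minimum codegree. Let $S$ be a $q$-set, and choose $j\in\{0,1\}$ with $g(S)+j\ne2$. If $f(S)=2$, then $V_{1,1}$ completes $S$ by (A3). If $f(S)=1$, then $V_{2,j}$ completes $S$ by (A2). If $f(S)=0$ and $S\not\subseteq K$, then $V_{0,j}$ completes $S$ by (A2). Finally, if $f(S)=0$ and $S\subseteq K$, then by (A1), $S$ is completed by $V_{0,1}$, $V_{0,0}$ or $V_{1,0}$ according as $g(S)$ is $0$, $1$ or $2$. Hence $\delta_{\co}(H_n)\ge\lfloor n/6\rfloor-q$.

It remains to prove that $H_n$ is $\PG_2(q)$-free. Suppose that $\Pi$ is a copy of $\PG_2(q)$ in $H_n$. Every edge $e\not\subseteq K$ has $f(e)=0$. So (\ref{eq3}) gives
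\begin{equation}\label{eq5}
f(x)=-f(\Pi)\quad\text{for every }x\in\Pi\setminus K.
\end{equation}

\vskip 0.5em
\noindent\textbf{Claim 1.} $\Pi\subseteq K$.
\begin{proof}
Let $h$ be the indicator function of $V_{1,0}$. Then $fh=h$ everywhere, and $h=f$ on $K$. A line $L$ with $f(L)\ne0$ satisfies (A1), so it has $h(L)=f(L)=1$. Thus $f(L)h(L)=f(L)$ for every line $L$ of $\Pi$. Summing over $L$ and using (\ref{eq1}) and (\ref{eq2}), we obtain
\[
(f(\Pi)+1)\,h(\Pi)=-f(\Pi).
\]
Hence $f(\Pi)\ne-1$. By (\ref{eq5}), $\Pi$ has no point in $V_{1,1}$.

Consequently every line satisfies (A1) or (A2), and $(f(L),g(L))$ is one of $(0,0)$, $(0,1)$ and $(1,2)$. In each case,
\[
g(L)^2-g(L)+f(L)=0.
\]
Sum this over $L$. Since $g^2=g$, (\ref{eq1}) and (\ref{eq2}) give $g(\Pi)^2+2g(\Pi)-f(\Pi)=0$, that is,
\[
f(\Pi)+1=(g(\Pi)+1)^2.
\]
As $2$ is not a square in $\F_3$, we have $f(\Pi)\ne1$. Therefore $f(\Pi)=0$. But $f$ is nonzero at every vertex outside $K$, so (\ref{eq5}) shows that $\Pi\setminus K$ is empty.
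\end{proof}

By Claim 1, every line satisfies (A1), and so $(g-f)(L)=1$ for all $L$. By Lemma~\ref{plane}(i), $g-f$ equals $-1$ at every point of $\Pi$. The values of $g-f$ on $V_{0,0}$, $V_{0,1}$ and $V_{1,0}$ are $0$, $1$ and $-1$, respectively. Hence $\Pi\subseteq V_{1,0}$. Every line then has $f(L)=q+1=2$, contrary to (A1).

Thus $H_n$ is $\PG_2(q)$-free, and $\gamma(\PG_2(q))\ge\frac16$.
\hfill$\blacksquare$

\vskip 3mm
\noindent\textbf{Proof of Theorem \ref{th2}}.
Split $n$ vertices into six parts $A$, $B_+$, $B_-$, $A'$, $B'_+$, $B'_-$ of almost equal size. Define $\F_3$-valued functions $f,g,h$ as follows.
\[
\begin{array}{c|rrr|rrr}
 & A & B_+ & B_- & A' & B'_+ & B'_-\\ \hline
f & -1 & 0 & 0 & 0 & 1 & 1\\
g & 0 & 1 & 1 & -1 & 0 & 0\\
h & 0 & 1 & -1 & 0 & 1 & -1
\end{array}
\]
Put $U=A\cup B_+\cup B_-$ and $U'=A'\cup B'_+\cup B'_-$. Note that $fg=0$, and that $g-f$ equals $1$ on $U$ and $-1$ on $U'$. The edges of $H_n$ are the $(q+1)$-sets $e$ satisfying both of the following conditions:
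\begin{itemize}
\item[(B1)] $f(e)=1$ or $g(e)=1$;
\item[(B2)] if $e\subseteq U$ or $e\subseteq U'$, then $h(e)\ne0$.
\end{itemize}
These conditions are unchanged if we exchange the primed and unprimed parts, which exchanges $f$ and $g$.

We show that every $q$-set $S$ is completed by at least two parts. Suppose first that $S$ meets both $U$ and $U'$, so that only (B1) matters. If $f(S)=1$, then the three parts on which $f$ vanishes complete $S$, and the case $g(S)=1$ is symmetric. Otherwise, take a part on which $f=1-f(S)\ne0$ and a part on which $g=1-g(S)\ne0$. Both complete $S$, and they are distinct because $fg=0$.

By symmetry, we may now assume that $S\subseteq U$. Then $g(S)-f(S)=q=1$, and there are three cases.
\begin{itemize}
\item If $(f(S),g(S))=(0,1)$, then $B'_+$ and $B'_-$ complete $S$.
\item If $(f(S),g(S))=(1,2)$, then $A'$ completes $S$. So does at least one of $B_+$ and $B_-$, since $h(S)+1$ and $h(S)-1$ are not both zero.
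\item If $(f(S),g(S))=(2,0)$, then adding any vertex of $U\setminus S$ gives a set satisfying (B1). Since $h$ takes three different values on $A$, $B_+$ and $B_-$, two of these parts complete $S$.
\end{itemize}
Hence $\delta_{\co}(H_n)\ge2\lfloor n/6\rfloor-q$ by (\ref{eq4}).

Suppose that $\varOmega$ is a copy of $\PG_3(q)$ in $H_n$. By (B1) and Lemma~\ref{plane}(iii),
\begin{equation}\label{eq6}
f(\Pi)=g(\Pi)\in\{0,1\}\quad\text{for every plane }\Pi\subseteq\varOmega.
\end{equation}
By Lemma~\ref{kernel}(i), $g-f$ is constant on $\varOmega$. So $\varOmega$ lies in $U$ or in $U'$, and by symmetry we may assume that $\varOmega\subseteq U$. Then $h(L)\ne0$ for every line $L$, by (B2). Since $h^2=g$ on $U$, Lemma~\ref{plane}(ii) gives $g(\Pi)\in\{0,-1\}$. Together with (\ref{eq6}), this shows that $g(\Pi)=0$ for every plane $\Pi$. By Lemma~\ref{kernel}(i), $g$ is constant on $\varOmega$, and so $\varOmega\subseteq A$ or $\varOmega\subseteq B_+\cup B_-$. In the first case every line has $h(L)=0$, contrary to (B2). In the second case every line has $(f(L),g(L))=(0,2)$, contrary to (B1). Thus $H_n$ is $\PG_3(q)$-free, and $\gamma(\PG_3(q))\ge\frac13$.

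\vskip 0.3em
Now let $q=2^{4k+2}$, so that $q\equiv-1\pmod5$. Split $n$ vertices into five parts $V_i$, $i\in\F_5$, of almost equal size, and let $\chi(v)=i\in\F_5$ for $v\in V_i$. Let $H'_n$ consist of the $(q+1)$-sets $e$ with $\chi(e)=\pm1$. Every $q$-set is completed by two parts, so $\delta_{\co}(H'_n)\ge2\lfloor n/5\rfloor-q$. If $\varOmega$ were a copy of $\PG_3(q)$ in $H'_n$, then Lemma~\ref{lem} would give, in $\F_5$,
\begin{align*}
2=(q^2+1)(q^2+q+1)&=\sum_{L\subseteq\varOmega}\chi(L)^2\\
&=\chi(\varOmega)^2+(q^2+q)\,(\chi^2)(\varOmega)=\chi(\varOmega)^2.
\end{align*}
But $2$ is not a square in $\F_5$. Hence $\gamma(\PG_3(q))\ge\frac25$.
\hfill$\blacksquare$

\vskip 3mm
\noindent\textbf{Proof of Theorem \ref{th3}}.
It is enough to treat $m=4$. Split $n$ vertices into seven parts of almost equal size. Call three of them $A_0,A_1,A_2$, and put $A=A_0\cup A_1\cup A_2$. Let $B$ be the union of two further parts, and let $C$ be the union of the last two. Define $\F_3$-valued functions $f,g$ as follows.
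\[
\begin{array}{c|rrrrr}
 & A_0 & A_1 & A_2 & B & C\\ \hline
f & 0 & 0 & 0 & 1 & -1\\
g & 0 & 1 & 2 & 0 & 0
\end{array}
\]
Again $fg=0$. The edges of $H_n$ are the $(q+1)$-sets $e$ satisfying one of the following conditions:
\begin{itemize}
\item[(C1)] $e$ meets both $B$ and $C$, and $f(e)\ne0$;
\item[(C2)] $e\subseteq A\cup B$, and either $f(e)=1$ or $(f(e),g(e))=(-1,1)$;
\item[(C3)] $e\subseteq A\cup C$, and either $f(e)=-1$ or $(f(e),g(e))=(1,1)$.
\end{itemize}
The definition is symmetric in $B$ and $C$, since exchanging them replaces $f$ by $-f$.

We show that every $q$-set $S$ is completed by at least three parts. If $S$ meets both $B$ and $C$, then two of the sets $A,B,C$ complete $S$ by (C1), and they contain at least four parts. Otherwise, by symmetry, we may assume that $S\subseteq A\cup B$.
\begin{itemize}
\item If $f(S)=0$, then $B$ completes $S$ by (C2). The set $C$ also completes $S$, by (C1) if $S$ meets $B$ and by (C3) if it does not.
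\item If $f(S)=1$, then $A$ completes $S$ by (C2).
\item If $f(S)=-1$, then $S$ meets $B$, so $C$ completes $S$ by (C1). In addition, the part $A_i$ with $g(S)+i=1$ completes $S$ by (C2).
\end{itemize}
Hence $\delta_{\co}(H_n)\ge3\lfloor n/7\rfloor-q$ by (\ref{eq4}).

Suppose that $H_n$ contains a copy of $\PG_4(q)$, with point set $P$. Every edge $e$ has $f(e)\ne0$. So by Lemma~\ref{sign}, $P$ does not meet both $B$ and $C$, and we may assume that $P\subseteq A\cup B$. No edge lies inside $A$, so every line satisfies (C2).

Let $\Pi$ be any plane of the copy. Since $f^2=f$ on $P$, Lemma~\ref{plane}(ii) gives $f(\Pi)\in\{0,-1\}$. By (C2), every line has $f(L)=1$ or $g(L)=1$, so Lemma~\ref{plane}(iii) gives $f(\Pi)\in\{0,1\}$. Thus $f(\Pi)=0$. By Lemma~\ref{kernel}(i), $f$ is constant on $P$, that is, $P\subseteq A$ or $P\subseteq B$. In the first case every line has $f(L)=0$, and in the second every line has $(f(L),g(L))=(-1,0)$. Both contradict (C2).

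Thus $H_n$ is $\PG_4(q)$-free, and $\gamma(\PG_4(q))\ge\frac37$.
\hfill$\blacksquare$

\section{Concluding Remark}

The construction for Theorem~\ref{th1} uses only the incidence axioms of a projective plane and the congruence $q\equiv1\pmod3$. The proof of Theorem~\ref{thmFC} in \cite{fang} likewise applies to any finite projective plane, and it gives at least $\frac13$ when the order is odd or congruent to $2$ modulo $3$. Hence $\gamma(\Pi)\ge\frac16$ for every projective plane $\Pi$, Desarguesian or not, whose order is not divisible by $6$. This includes all planes of prime power order.

Table~\ref{tab} updates the table in \cite{fang}. Here $k\ge1$, and the bounds proved in this paper are shown in red. The previous lower bounds in these positions were $\frac15$ in the column $2^{4k+2}$ and $\frac1p\le\frac1{17}$ in the column $2^{4k}$.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.4}
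\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
\diagbox{$m$}{$q$} & Odd $q$ & $2$ & $4$ & $2^{2k+1}$ & $2^{4k+2}$ & $2^{4k}$\\
\hline
$2$ & $\frac12$ & $\frac12$ & $[\frac13,\frac12)$ & $\frac12$ & $[\frac15,\frac12]$ & $[{\color{red}\frac16},\frac12]$\\
\hline
$3$ & $\frac23$ & $\frac23$ & $[\frac12,\frac23)$ & $\frac23$ & $[{\color{red}\frac25},\frac23]$ & $[{\color{red}\frac13},\frac23]$\\
\hline
$4$ & $\frac34$ & $[\frac23,\frac34]$ & $[\frac12,\frac34)$ & $[\frac23,\frac34]$ & $[{\color{red}\frac37},\frac34]$ & $[{\color{red}\frac37},\frac34]$\\
\hline
$m\ge5$ & $[\frac34,1-\frac1m]$ & $[\frac34,1-\frac1m]$ & $[\frac12,1-\frac1m)$ & $[\frac23,1-\frac1m]$ & $[{\color{red}\frac37},1-\frac1m]$ & $[{\color{red}\frac37},1-\frac1m]$\\
\hline
\end{tabular}
\caption{Bounds on $\gamma(\PG_m(q))$.}
\label{tab}
\end{table}

We do not claim that the constants $\frac16$, $\frac13$ and $\frac37$ are best possible, and we have not determined $\gamma(\PG_m(q))$ when $q$ is a power of $4$. Let $c_m=\inf_q\gamma(\PG_m(q))$, where $q$ ranges over all prime powers. We have shown that $c_m$ is positive for every $m\ge2$, but we could not settle the following.

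\begin{prob}
Determine $c_2$. Does $c_m$ tend to $1$ as $m\to\infty$?
\end{prob}

\end{document}
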